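\documentclass[reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ab}{\mathsf{Ab}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\mbar}{\overline{M}}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
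\title{\Large\bfseries A short proof of twisted homological stability\\ for configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Palmer proved that the unordered, labelled configuration spaces of an open, connected manifold are homologically stable with coefficients in any twisted coefficient system of finite degree. We give an elementary proof of this theorem, with the same hypotheses and the same range. It is a single induction, based on counting how many points of a configuration are nearest to a fixed boundary point. It uses no spectral sequence, no simplicial resolution and no cross-effect decomposition. It also does not assume the untwisted theorem of McDuff and Segal, which comes out as the case of degree zero.
\end{abstract}
\tableofcontents

\section{Introduction}\label{sIntro}

Given spaces $M$ and $X$, let
\[
C_n(M,X) = (\mathrm{Emb}(\{1,\ldots,n\},M)\times X^n)/\Sigma_n
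\]
be the space of $n$-element subsets of $M$ in which each point carries a label from $X$.

\begin{assumption}\label{Assumption}
Throughout, $M$ is the interior of a connected manifold $\mbar$ of dimension $m\geq 2$ with non-empty boundary, and $X$ is a path-connected space with basepoint $x_0$. Manifolds are Hausdorff and paracompact. Neither $\mbar$ nor its boundary need be compact, orientable or smooth.
\end{assumption}

This is the setting of \cite[\S 2.1]{Pal}, where one starts from an open, connected $M$ and chooses $\mbar$ in order to define the stabilisation map $s\colon C_n(M,X)\to C_{n+1}(M,X)$, which brings in a new point from the boundary. By work of McDuff \cite{McD}, Segal \cite{Seg} and, with labels, Randal-Williams \cite{RW13}, this map is split-injective on integral homology and an isomorphism in degrees at most $\frac n2$.

\subsection{Twisted homological stability.}

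A \emph{twisted coefficient system} is a functor $T\colon\cB(M,X)\to\ab$, where $\cB(M,X)$ is a category of partially-defined braids. We recall this category, and the \emph{degree} of $T$, in \S\ref{sTCS}. Such a functor provides a $\pi_1C_n(M,X)$-module $T_n$ for each $n$, together with maps
\begin{equation}\label{eStab}
H_i(C_n(M,X);T_n)\longrightarrow H_i(C_{n+1}(M,X);T_{n+1}).
\end{equation}
Our purpose is to give a simpler proof of the following theorem, which extends work of Betley \cite{Bet} on the symmetric groups.

\begin{athm}[{Palmer \cite[Theorem A]{Pal}}]\label{tMain}
Let $M$ and $X$ be as in Assumption \ref{Assumption} and let $T$ have degree $d$. Then \eqref{eStab} is split-injective for every $i$, and it is an isomorphism for $i\leq\frac{n-d}{2}$.
\end{athm}

The idea is as follows. Stabilise at one boundary point $a$, and sort $n$-point configurations by the number $k$ of their points that are nearest to a second boundary point $b$. A $k$-fold tie has codimension $k-1$, and the other $n-k$ points move freely in a copy of the original manifold. Since $k-1\geq\frac k2$ for $k\geq 2$, induction shows that ties contribute nothing to the cokernel of stabilisation in the stable range. This inequality is the source of the slope $\frac12$. What remains comes from configurations with a unique nearest point. The part of the coefficients that depends on this point has smaller degree, so induction disposes of it too. The rest is a stabilisation near $b$, and so vanishes in the cokernel.

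\begin{rmk}[\emph{Earlier proofs}]
Palmer deduces Theorem \ref{tMain} from the untwisted theorem for punctured manifolds. He decomposes $T_n$ into modules induced from cross-effects, and then applies Shapiro's lemma, a twisted Serre spectral sequence and the comparison theorem for spectral sequences. The untwisted theorem in turn rests on results about symmetric products \cite{Seg}, on Cohen's computations for iterated loop spaces \cite{KM}, or on the complex of injective words and two further spectral sequences \cite{RW13}.

A second route is through the stability machine of Krannich \cite{Kra}, which builds on that of Randal-Williams and Wahl \cite{RWW}; see also \cite{RW24} for a cellular form of such arguments. This covers more coefficient systems than we do, and together with split-injectivity it recovers Theorem \ref{tMain}. It requires the formalism of modules over $E_2$-algebras and the high connectivity of a resolution by arcs.

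The proof below quotes no stability theorem and no connectivity theorem for a complex. It uses collars, homogeneity of connected manifolds, general position in Euclidean space, CW approximation, and the basic properties of singular homology with local coefficients.
\end{rmk}

\begin{rmk}[\emph{Origins of the ingredients}]
For the plane, our filtration amounts to remembering only the first column of a Fox--Neuwirth cell \cite{FN}. Filtrations of this kind are a standard tool for computing the homology of braid groups; see \cite{DPS} and the survey \cite{Cal}. The plan of showing that a second stabilisation map is both surjective and zero on relative homology is that of \cite[\S 6]{RW13}, which also uses a nearest-point argument to compare $M$ with a punctured manifold. Lowering the degree of the coefficients inductively goes back to Dwyer \cite{Dwy}. Lemma \ref{lHeight} is a version of one half of Palmer's comparison of height and degree \cite[\S 3]{Pal}. Lemma \ref{lMeet} is a variant of known estimates for compactified configuration spaces (compare \cite{Kal}), which we prove by the usual colouring argument of dimension theory. Finally, \S\ref{sInj} is the transfer argument of Nakaoka \cite{Nak} and Dold \cite{Dol}, as used in \cite[\S 7]{Pal}, with the left inverse written out. What is new, to our knowledge, is the use of the nearest-point filtration to prove the whole theorem directly.
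\end{rmk}

\paragraph*{A note on conventions.}
A pair $(Y,Y')$ is \emph{$q$-connected} if every map $(D^p,\partial D^p)\to(Y,Y')$ with $p\leq q$ is homotopic, through maps of pairs, to a map into $Y'$. Embeddings act on configurations by moving the points and keeping the labels. A point for which no label is specified has label $x_0$.

\section{Twisted coefficient systems}\label{sTCS}

\subsection{Setup.}

We first recall the definitions of \cite{Pal}. For $M\subseteq W\subseteq\mbar$, let $\cP(W)$ be the category whose objects are the finite labelled configurations in $W$. A morphism $c\to c'$ is a path in some $C_k(W,X)$ from a subset of $c$ to a subset of $c'$, up to homotopy relative to its endpoints. One composes morphisms by concatenating and discarding the incomplete strands.

Fix $a\in\partial\mbar$, a chart $\bR^m_+$ around $a$, and an isotopy of embeddings $e_t\colon\mbar\to\mbar$ from $e_0=\id$ to an embedding $e=e_1$ that is supported in the chart and has $e(a)\in M$. Put $a_j=e^j(a)$. Then $\cB(M,X)$ is the full subcategory of $\cP(M)$ on the objects $\{a_1,\ldots,a_n\}$ for $n\geq0$, and $T_n=T(\{a_1,\ldots,a_n\})$.

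The stabilisation map is $s(c)=e(c\cup a)$. It defines an endofunctor of $\cP(M)$ preserving $\cB(M,X)$, and the paths $t\mapsto e_t(c)$ form a natural transformation $\iota\colon\id\Rightarrow s$. The map \eqref{eStab} is induced by $s$ and $T\iota$. Set $\Delta T=\coker(T\iota\colon T\to T\circ s)$. The zero functor has \emph{degree} $-1$, and for $d\geq 0$ a functor $T$ has degree at most $d$ if $\Delta T$ has degree at most $d-1$.

\subsection{Stabilising on the boundary.}\label{ssBoundary}

Pushing along a collar of $\mbar$ shows that each inclusion $C_n(M,X)\subseteq C_n(W,X)$ is a homotopy equivalence. These spaces and their ordered versions are path-connected, because $m\geq 2$. So $\cB(M,X)\subseteq\cP(\mbar)$ is an equivalence of categories, and we may extend any twisted coefficient system to $\cP(\mbar)$.

A functor $T\colon\cP(W)\to\ab$ restricts to a local system on each $C_n(W,X)$. We write
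\[
H_*(n;T)=H_*(C_n(W,X);T)\cong H_*(C_n(M,X);T).
\]
For $c'\subseteq c$, the constant path at $c'$ gives an \emph{inclusion map} $T(c')\to T(c)$ and a \emph{forgetful map} $T(c)\to T(c')$, the second being left inverse to the first. For $u\in W\cap\partial\mbar$, the map
\[
C_n(M,X)\longrightarrow C_{n+1}(W,X),\qquad c\longmapsto c\cup u,
\]
together with the inclusion maps $T(c)\to T(c\cup u)$, induces $\sigma_u\colon H_*(n;T)\to H_*(n+1;T)$. By homotopy invariance, $\sigma_u$ depends only on the path-component of $u$ in $W\cap\partial\mbar$. We put $\sigma=\sigma_a$.

For a twisted coefficient system, \emph{$\sigma$ is the map \eqref{eStab}}. Indeed, $e_t(c\cup a)$ is a homotopy from $c\cup a$ to $s(c)$. It is covered by the maps $T(c)\to T(e_t(c))\to T(e_t(c\cup a))$ given by following the isotopy and then including. These are the inclusion maps when $t=0$, and are $T\iota$ when $t=1$.

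\subsection{Height and degree.}

For $x\in c$, let $f_x$ be the idempotent $T(c)\to T(c\sm x)\to T(c)$. These idempotents commute with each other, and they are compatible with transport along paths of configurations.

\begin{defn}
A functor $T\colon\cP(W)\to\ab$ has \emph{height at most $d$} if $\prod_{x\in Q}(1-f_x)=0$ on $T(c)$ for every configuration $c$ and every $Q\subseteq c$ with $d+1$ elements. For $d=-1$ this means that $T=0$.
\end{defn}

\begin{lem}\label{lHeight}
A twisted coefficient system of degree at most $d$ has height at most $d$.
\end{lem}

\begin{proof}
Since ordered configuration spaces are path-connected, it suffices to show that $\prod_{j=1}^{d+1}(1-f_{a_j})=0$ on $T_n$ for $n\geq d+1$. We use induction on $d$, the case $d=-1$ being trivial. The functor $s$ turns forgetting $a_j$ into forgetting $a_{j+1}$. So the claim for $(\Delta T)_{n-1}$ says that $\prod_{j=2}^{d+1}(1-f_{a_j})$ maps $T_n$ into the image of $T\iota\colon T_{n-1}\to T_n$. No strand of $\iota$ ends at $a_1$, so $1-f_{a_1}$ annihilates this image.
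\end{proof}

\section{The nearest-point filtration}\label{sFiltration}

\subsection{The filtration.}

Translate and rescale the chart $\bR^m_+$ so that its origin is a boundary point $b\neq a$ and $|a|=2$. Put
\[
N=\mbar\sm b,\qquad C_n=C_n(N,X),\qquad V=\{x\in\bR^m_+ \mid 0<|x|<1\}.
\]
Define $r\colon N\to(0,1]$ by $r(x)=|x|$ on $V$ and $r=1$ elsewhere. For $0<t<1$ there is a homeomorphism $g_t\colon N\to\{r>t\}$, equal to the identity outside $V$ and given on $V$ by
\[
g_t(x)=\bigl(t+(1-t)|x|\bigr)\,x/|x|.
\]
It fixes $a$ and sends $M$ into $M$.

Let $n\geq 1$. For $c\in C_n$, let $r_1\leq\cdots\leq r_n$ be the values of $r$ at the points of $c$, and set $r_{n+1}=1$. For $1\leq k\leq n$ define open subsets of $C_n$ by
\[
U_k=\{r_k<r_{k+1}\},\qquad F_k=U_1\cup\cdots\cup U_k=\{r_1<r_{k+1}\}.
\]
Thus $F_k$ consists of the configurations that meet $V$ and have at most $k$ points nearest to $b$.

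Let $B_k=C_k(V,X)$. Separating the $k$ innermost points from the others gives a homeomorphism
\begin{equation}\label{eProduct}
B_k\times C_{n-k}\xrightarrow{\ \cong\ }U_k,\qquad (u,c)\longmapsto u\cup g_{r_k(u)}(c),
\end{equation}
which we treat as an identification. For $k\geq2$ we have $U_k\cap F_{k-1}=\{r_1<r_k<r_{k+1}\}$, that is,
\begin{equation}\label{eIntersection}
U_k\cap F_{k-1}=B'_k\times C_{n-k},\qquad\text{where }B'_k=\{u\in B_k\mid r\text{ is not constant on }u\}.
\end{equation}

On the slice $\{u\}\times C_{n-k}$, a functor $T\colon\cP(N)\to\ab$ restricts to
\[
T^u(c)=T\bigl(u\cup g_{r_k(u)}(c)\bigr).
\]
This is again a functor on $\cP(N)$: apply $g_{r_k(u)}$ to a partial braid and add constant strands at $u$. Its idempotents $f_x$ are among those of $T$. So \emph{if $T$ has height at most $d$, then so does $T^u$}.

\subsection{Two connectivity estimates.}

A family of configurations parametrised by a disc can be ordered continuously. We do this in both of the following proofs, and we never alter the labels.

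\begin{lem}\label{lTie}
For $k\geq2$, the pair $(B_k,B'_k)$ is $(k-2)$-connected.
\end{lem}

\begin{proof}
Given $(D^p,\partial D^p)\to(B_k,B'_k)$ with $p\leq k-2$, the radii of the $k$ points define a map $D^p\to(0,1)^k$. The diagonal line has codimension $k-1>p$, so an arbitrarily small homotopy moves this map off it. Move the points radially to match. By compactness, if the homotopy is small enough then the points stay distinct and $\partial D^p$ stays in $B'_k$.
\end{proof}

\begin{lem}\label{lMeet}
The pair $(C_n,F_n)$ is $(n-1)$-connected.
\end{lem}

\begin{proof}
Call an ambient isotopy $\phi_t$ of $M$ \emph{inward} if $\phi_0=\id$ and $\phi_t(V\cap M)\subseteq V$ for all $t$. Given $x\in M$ and a finite set $A\subseteq M\sm x$, some inward isotopy carries $x$ into $V$ and fixes a neighbourhood of $A$ pointwise. This is trivial if $x\in V$. If $x$ lies on the hemisphere $\{|x|=1\}$, use a small radial push supported near $x$. Otherwise, first bring $x$ close to a point of the hemisphere not in $A$, by a compactly supported isotopy of the connected manifold $M\sm(\overline V\cup A)$, and then use such a push.

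Now take a map $(D^p,\partial D^p)\to(C_n,F_n)$ with $p<n$, and call its points $x_1(w),\ldots,x_n(w)$ for $w\in D^p$. After a small push along a collar, they all lie in $M$. By the first paragraph, $D^p$ is covered by open sets $O$ with the following property: for each $j$ there is an inward isotopy which, for all $w\in O$, carries $x_j(w)$ into $V$ and keeps the other $x_l(w)$ fixed.

Triangulate $D^p$ so finely that each vertex star of the barycentric subdivision lies in such a set $O$. If the vertex $v$ is the barycentre of a $q$-simplex, give it the colour $j(v)=q+1\leq n$, so that adjacent vertices have different colours. Choose an isotopy $\phi^v$ as above for the star of $v$ and the index $j(v)$, and let $\lambda_v\colon D^p\to[0,1]$ be the barycentric coordinate of $v$. Define $\Phi_{w,t}$ to be the composite, over all vertices $v$ in some fixed order, of the homeomorphisms
\[
\phi^v_{\,t\cdot\min(1,\,n\lambda_v(w))}.
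\]
Applying $\Phi_{w,t}$ to the configuration at $w$ gives a homotopy of maps of pairs, since every factor is inward.

Fix $w$. Only the vertices with $\lambda_v(w)>0$ contribute to $\Phi_{w,1}$. They have distinct colours, and one of them, say $v$, has $\lambda_v(w)\geq\frac1n$. The point $x_{j(v)}(w)$ is fixed by the factors applied before $\phi^v_1$, is carried into $V$ by $\phi^v_1$, and is kept in $V$ by the later factors. So the homotopy ends in $F_n$.
\end{proof}

\section{Homology relative to stabilisation}\label{sRelative}

Let $T\colon\cP(N)\to\ab$ be a functor. For $Y\subseteq C_n$, let $Y^a\subseteq Y$ be the subspace of configurations containing the labelled point $(a,x_0)$. Over $Y^a$ the local system $T$ has the subsystem $f_aT$, and $f_aT(c)\cong T(c\sm a)$. Writing $S_*$ for singular chains, define, for $Y'\subseteq Y$,
\[
R_*(Y,Y';T)=H_*\bigl(S_*(Y,Y';T)\,/\,S_*(Y^a,Y'^a;f_aT)\bigr).
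\]
We omit $Y'$ when it is empty. These groups are additive in $T$, and they have the usual long exact sequences for pairs and triples. They also fit into long exact sequences
\begin{equation}\label{eLES}
\cdots\to H_i(Y^a,Y'^a;f_aT)\to H_i(Y,Y';T)\to R_i(Y,Y';T)\to H_{i-1}(Y^a,Y'^a;f_aT)\to\cdots,
\end{equation}
so by the five lemma they satisfy excision for open subsets.

Take $Y=C_n$ and $Y'=\varnothing$. Then $Y^a\cong C_{n-1}(N\sm a,X)$, and the first map of \eqref{eLES} is $\sigma$. This is injective in all degrees by Proposition \ref{pInj} below, whose proof uses only \S\ref{ssBoundary}. Hence
\begin{equation}\label{eCoker}
R_i(C_n;T)=\coker\bigl(\sigma\colon H_i(n-1;T)\to H_i(n;T)\bigr),
\end{equation}
where $H_*(n;T)=0$ for $n<0$.

\begin{lem}\label{lCells}
Let $B'\subseteq B_k$ be a subspace such that $(B_k,B')$ is $(\ell-1)$-connected. Suppose that $R_j(C_{n-k};T^u)=0$ for all $u\in B_k$ and all $j\leq i-\ell$. Then $R_i(B_k\times C_{n-k},B'\times C_{n-k};T)=0$.
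\end{lem}

\begin{proof}
For a pair $(Z,Z')$ with a map $Z\to B_k$, pull back $T$ to $Z\times C_{n-k}$ and $f_aT$ to $Z\times C_{n-k}^a$, and define $h_*(Z,Z')=R_*(Z\times C_{n-k},Z'\times C_{n-k};T)$ by the same formula as above. By \eqref{eLES}, $h_*$ is invariant under weak equivalences. We may therefore replace $(B_k,B')$ by a CW pair $(Z,Z')$ whose relative cells all have dimension at least $\ell$ \cite[\S 4.1]{Hat}.

Let $Z^p$ be the relative $p$-skeleton. By excision, $h_i(Z^p,Z^{p-1})$ is a direct sum of groups $h_i(D^p,\partial D^p)$, one for each relative $p$-cell. Over a disc, the local systems are pulled back from the slice over its centre. So each summand is isomorphic to $R_{i-p}(C_{n-k};T^u)$ for some $u$, and this is zero because $p\geq\ell$. Induction on $p$ and passage to the colimit give $h_i(Z,Z')=0$.
\end{proof}

\section{Proof of twisted homological stability}\label{sProof}

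\begin{prop}\label{pVanishing}
If $T\colon\cP(N)\to\ab$ has height at most $d$, then $R_i(C_n;T)=0$ whenever $2i+d<n$.
\end{prop}

\begin{proof}
We use induction on $n$, for all $T$, $d$ and $i$ at once. There is nothing to prove if $d=-1$ or $i<0$, and this covers $n=0$. So assume that $d,i\geq0$ and $2i+d<n$. In particular $i<n$.

Let $v$ be the boundary point with coordinates $a/4$. It lies in $V$ and is joined to $a$ by a segment in $\partial N$, so $\sigma_v=\sigma$. Extend the filtration by setting
\[
B'_1=\{v\},\qquad F_0=\{v\}\times C_{n-1}\subseteq U_1=F_1.
\]
We will show that the map
\begin{equation}\label{eKey}
R_i(C_{n-1};T^v)=R_i(F_0;T)\longrightarrow R_i(C_n;T)
\end{equation}
is both surjective and zero.

\smallskip\noindent\emph{It is surjective.}
Let $1\leq k\leq n$ and $\ell=\max(1,k-1)$, so that $2\ell\geq k$. The pair $(B_k,B'_k)$ is $(\ell-1)$-connected: for $k\geq2$ this is Lemma \ref{lTie}, and for $k=1$ it holds because $B_1=V\times X$ is path-connected. If $j\leq i-\ell$, then
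\[
2j+d\leq 2i+d-k<n-k,
\]
so $R_j(C_{n-k};T^u)=0$ for every $u\in B_k$ by the inductive hypothesis. Excision, \eqref{eIntersection} and Lemma \ref{lCells} now give
\[
R_i(F_k,F_{k-1};T)\cong R_i(B_k\times C_{n-k},B'_k\times C_{n-k};T)=0.
\]
Thus $R_i(F_0;T)\to R_i(F_n;T)$ is surjective. Since $i<n$, Lemma \ref{lMeet} implies that $H_i(F_n;T)\to H_i(C_n;T)$ is surjective. By \eqref{eCoker}, so is $R_i(F_n;T)\to R_i(C_n;T)$.

\smallskip\noindent\emph{It is zero.}
The idempotent $f_v$ is a natural endomorphism of $T^v$, so
\[
T^v=T'\oplus T'',\qquad T'=f_vT^v,\qquad T''=(1-f_v)T^v.
\]
The functor $T''$ has height at most $d-1$, since $1-f_v$ supplies one of the $d+1$ factors in the definition of height. As $2i+(d-1)<n-1$, the inductive hypothesis gives $R_i(C_{n-1};T'')=0$.

By \eqref{eCoker} for $T'$, every class in $R_i(C_{n-1};T')$ lifts to $H_i(C_{n-1}(M,X);T')$. Write $g=g_{1/2}$, so that $T'(c)\cong T(g(c))$. The map from this homology group to $H_i(n;T)$ is induced by $c\mapsto g(c)\cup v$ and the inclusion maps $T(g(c))\to T(g(c)\cup v)$. In other words, it is the composite
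\[
H_i(C_{n-1}(M,X);T')\xrightarrow{\ g_*\ }H_i(C_{n-1}(M,X);T)\xrightarrow{\ \sigma_v=\sigma\ }H_i(n;T).
\]
Its image vanishes in $R_i(C_n;T)=\coker\sigma$. So \eqref{eKey} is zero on both summands.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
Extend $T$ to $\cP(\mbar)$ and restrict it to $\cP(N)$. By \S\ref{ssBoundary}, the map \eqref{eStab} is $\sigma$, which is split-injective by Proposition \ref{pInj}. Its cokernel is $R_i(C_{n+1};T)$, by \eqref{eCoker}. By Lemma \ref{lHeight} and Proposition \ref{pVanishing}, this vanishes when $2i+d<n+1$, that is, when $i\leq\frac{n-d}{2}$.
\end{proof}

\section{Split-injectivity}\label{sInj}

This section is independent of \S\S\ref{sFiltration}--\ref{sProof}, and it needs no hypothesis on degree or height.

\begin{prop}\label{pInj}
Let $M\cup\{a\}\subseteq W\subseteq\mbar$. For every functor $T\colon\cP(W)\to\ab$, the map $\sigma\colon H_*(n;T)\to H_*(n+1;T)$ has a left inverse.
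\end{prop}

\begin{proof}
The complex $S_*(C_n(W,X);T)$ is generated by elements $\alpha\otimes\xi$, where $\alpha$ is a singular simplex and $\xi$ is a section of $\alpha^*T$. The simplex $\alpha$ consists of $n$ labelled strands. For a set $Q$ of strands, let $\alpha\sm Q$ be the simplex obtained by deleting them, and let $\pi_Q\colon\alpha^*T\to(\alpha\sm Q)^*T$ be the forgetful map. The formula
\[
\tau_k(\alpha\otimes\xi)=\sum_{|Q|=k}(\alpha\sm Q)\otimes\pi_Q\xi
\]
commutes with passing to faces and with the inclusion $M\subseteq W$. It therefore defines maps $\tau_k\colon H_*(n;T)\to H_*(n-k;T)$, with $\tau_0=\id$ and $\tau_k=0$ for $k>n$.

Given a simplex in $C_n(M,X)$, add the constant strand at $a$ and apply $\tau_k$, for $k\geq1$. Separating the sets $Q$ that do not contain the new strand from those that do, we obtain
\[
\tau_k\sigma=\sigma\tau_k+\tau_{k-1}.
\]
Hence, on $H_*(n;T)$,
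\[
\Bigl(\sum_{k=1}^{n+1}(-\sigma)^{k-1}\tau_k\Bigr)\sigma
=\sum_{k=1}^{n+1}\Bigl((-\sigma)^{k-1}\tau_{k-1}-(-\sigma)^{k}\tau_k\Bigr)=\tau_0=\id.\qedhere
\]
\end{proof}

\end{document}
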